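\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\newtheorem{problem}[definition]{Problem}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{main}[definition]{Main Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Sp}{\mathcal{S}}

\begin{document}
\title{The Magnus property implies the Freiheitssatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group has the Magnus property if the normal closure of an element determines that element up to conjugation and inversion. W.~Magnus and M.~Edjvet derived this property from a Freiheitssatz. We show that for free products of arbitrary groups the implication can be reversed. This removes all indicability assumptions from a theorem of C.~Feldkamp: an amalgam $G\ast_{u=[a,b]}F(a,b)$ has the Magnus property exactly when $G\ast\Z$ has it, also in the presence of a direct factor. For an acylindrically hyperbolic group $G$ without finite normal subgroups, both conditions are equivalent to the Magnus property of $G$, which therefore forces $G$ to be torsion-free and to satisfy Levin's conjecture on equations. We also show that a special case of the free product problem of O.~Bogopolski and K.~Sviridov is equivalent to Levin's conjecture, and we decide the Magnus property for closed orientable Seifert manifolds over orientable hyperbolic orbifolds.
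\end{abstract}

\tableofcontents

\section{Introduction}

Two elements $r$, $s$ of a group have the same normal closure whenever $s$ is conjugate to $r^{\pm1}$. The group has the \emph{Magnus property} if the converse holds. W.~Magnus \cite{Magnus} obtained this property for free groups as a consequence of his Freiheitssatz. S.~Brodskii \cite{Brodskii}, J.~Howie \cite{Howie81} and H.~Short \cite{Short} extended the Freiheitssatz to free products of \emph{locally indicable} groups, that is, of groups whose non-trivial finitely generated subgroups all map onto $\Z$. From their result M.~Edjvet \cite{Edjvet} deduced that free products of locally indicable groups inherit the Magnus property from their factors. Surface groups were treated in \cite{Bogopolski,Howie04,BS,Feldkamp17}.

We write $x^g:=g^{-1}xg$ and $[x,y]:=x^{-1}x^y$, and $\nc{r}_X$ stands for the normal closure of $r$ in $X$. For a group $G$ and an element $u\in G$ of infinite order, put
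\[
G(u)\ :=\ G\underset{u=[a,b]}{\ast}F(a,b).
\]
C.~Feldkamp \cite{Feldkamp} proved that if $G$ is locally indicable and maps onto $\Z$, then $G(u)\times C$ has the Magnus property if and only if $G\times C$ has it. For trivial $C$ he needs only local indicability. He calls results of this kind \emph{Magnus extensions}. It is natural to ask what remains of them without indicability. The basic question is the following.

\begin{problem}[{\cite[Problem (4)]{BS}}]\label{prob}
If two torsion-free groups $A$ and $B$ have the Magnus property, does $A\ast B$ have it too?
\end{problem}

Local indicability enters the proofs through the Freiheitssatz, which is not known for all torsion-free groups. Call $G$ a \emph{Levin group} if $G$ embeds canonically into $(G\ast\langle t\rangle)/\nc{w}$ for every $w$ that is not conjugate into $G$. \emph{Levin's conjecture} \cite{Levin} says that all torsion-free groups are Levin groups. L.~Chen and Y.~Lodha \cite{CL} proved it for left-orderable groups. The embedding is also known when $t$ has non-zero exponent sum in $w$; see A.~Klyachko \cite{Klyachko} for exponent sum $\pm1$ and the preprint \cite{OpenAI} for the general case.

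We show that the Freiheitssatz need not be supplied from outside, because the Magnus property of a free product already contains it. This leads to our main theorem.

\begin{main}\label{main}
Let $G$ and $C$ be arbitrary groups and let $u\in G$ have infinite order. The following statements are equivalent.
\begin{itemize}
\item[$(i)$] $G(u)\times C$ has the Magnus property.
\item[$(ii)$] $(G\ast\Z)\times C$ has the Magnus property.
\item[$(iii)$] $P\times C$ has the Magnus property for every free product $P$ of copies of $G$ and of $\Z$.
\end{itemize}
They imply that $G$ is a torsion-free Levin group. If $G$ is acylindrically hyperbolic and has no non-trivial finite normal subgroup, then they are also equivalent to
\begin{itemize}
\item[$(iv)$] $G\times C$ has the Magnus property.
\end{itemize}
\end{main}

Recall that a group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space. Examples are the non-elementary hyperbolic groups and all non-trivial free products except the infinite dihedral group. For this class we use a theorem of S.~Andr\'e and J.~Fruchter (Theorem~\ref{AF}). Since these groups contain elements of infinite order, we obtain:

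\begin{corollary}\label{corLevin}
An acylindrically hyperbolic group that has the Magnus property and no non-trivial finite normal subgroup is a torsion-free Levin group.
\end{corollary}

Feldkamp's theorem follows from Main Theorem~\ref{main} together with his and Edjvet's results on free products.

Section~\ref{secapp} contains two applications. The first concerns Problem~\ref{prob}. We solve neither this problem nor Levin's conjecture, and we do not construct acylindrically hyperbolic groups with the Magnus property outside the locally indicable class. We show that a positive answer to Problem~\ref{prob} is equivalent to the validity of Edjvet's theorem for all torsion-free groups, and likewise to that of Feldkamp's theorem. Its special case in which one of the two elements lies in a factor is equivalent to Levin's conjecture.

The second application concerns Seifert manifolds. Products of a closed orientable surface with a circle were treated in \cite{Feldkamp}. That article refers to its author's dissertation for further cases; we have not consulted the dissertation. We prove that a closed orientable Seifert manifold over an orientable hyperbolic orbifold has a fundamental group with the Magnus property if and only if it has no exceptional fibres (Theorem~\ref{thmSeifert}).

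Two results of Section~\ref{secprod} are of interest in their own right. To put the first into context, we recall the following theorem.

\begin{theorem}[\cite{Edjvet}]\label{Edj}
Let $A$ and $B$ be locally indicable. Two cyclically reduced words of length at least $2$ with the same normal closure in $A\ast B$ are conjugate up to inversion.
\end{theorem}

Its conclusion fails whenever the Freiheitssatz fails:

\begin{theorem}\label{thmFS}
Let $A$, $B$ be arbitrary groups and let $w\in A\ast B$ be cyclically reduced of length at least $2$. If $A\cap\nc{w}\neq\{1\}$, then there are cyclically reduced words of arbitrarily large length with the same normal closure as $w$.
\end{theorem}

O.~Bogopolski \cite{Bogopolski} showed that non-cyclic one-relator groups with torsion do not have the Magnus property. Our second result is a general obstruction of this type. A group $H$ is \emph{mixed-identity-free} if for every non-trivial $w(t)\in H\ast\langle t\rangle$ there is an $h\in H$ with $w(h)\neq1$.

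\begin{theorem}\label{thmtorsion}
Let $G$ have the Magnus property and let $Z$ be a central subgroup of $G$. If $G/Z$ is mixed-identity-free, then $G/Z$ is torsion-free.
\end{theorem}

Main Theorem~\ref{main} is proved in Section~\ref{secmain}.

\section{Products and the Magnus property}\label{secprod}

\subsection{Direct factors}

For $r\in X$, let $[r,X]$ be the subgroup generated by all $[r,x]$ with $x\in X$. It is the smallest normal subgroup modulo which $r$ is central. We call $r$ \emph{real} in $X$ if it is conjugate in $X$ to $r^{-1}$.

\begin{notation}
For a group $X$ we put
\[
\Sp(X):=\{\,n\in\Z \mid r^n\in[r,X]\text{ for some non-real }r\in X\,\}.
\]
\end{notation}

\begin{remark}\label{remretract}
Let $X$ be a retract of $Y$. Two elements of $X$ are conjugate in $X$ if and only if they are conjugate in $Y$, and the same holds for having equal normal closures. Moreover $[r,Y]\cap X=[r,X]$ for $r\in X$. Hence the Magnus property passes from $Y$ to $X$, and $\Sp(X)\subseteq\Sp(Y)$.
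\end{remark}

The next lemma is a reformulation of a criterion of B.~Klopsch and B.~Kuckuck \cite[Lemma 2.3]{KK}.

\begin{lemma}\label{lemdirect}
A direct product $X\times C$ has the Magnus property if and only if both factors have it and there is no $n\in\Z$ with $n+1\in\Sp(X)$ and $n-1\in\Sp(C)$.
\end{lemma}

\begin{proof}
By Remark~\ref{remretract} we may assume that both factors have the Magnus property. An element with the same normal closure as $(r,c)$ is then, up to conjugation and inversion, equal to $(r,c)$ or to $(r^{-1},c)$. The latter is conjugate to $(r,c)^{\pm1}$ precisely when $r$ or $c$ is real. So the Magnus property fails if and only if $\nc{(r,c)}=\nc{(r^{-1},c)}$ for some non-real $r$ and $c$. We have
\begin{equation}\label{eqclosure}
\nc{(r,c)}=\{\,(r^nx,\,c^ny)\mid n\in\Z,\ x\in[r,X],\ y\in[c,C]\,\}.
\end{equation}
This subgroup contains $(r^{-1},c)$ if and only if $r^{n+1}\in[r,X]$ and $c^{n-1}\in[c,C]$ for some $n$. The condition does not change when $r$ is inverted, so it is equivalent to the equality of the two normal closures.
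\end{proof}

\subsection{From the Magnus property to the Freiheitssatz}

A reduced word in a free product is \emph{cyclically reduced} if it has length at most $1$ or its first and last letters lie in different factors. We use the standard fact that conjugate cyclically reduced words have the same length, and are cyclic permutations of each other if this length is at least $2$ (see \cite[Chapter IV.1]{LS}).

\begin{proof}[Proof of Theorem~\ref{thmFS}]
After a cyclic permutation, $w=a_1b_1\cdots a_nb_n$ with non-trivial $a_i\in A$ and $b_i\in B$. Choose $1\neq x\in A\cap\nc{w}$ and $1\neq y\in B$. For $k\geqslant1$ put
\[
h:=(x\,y^{-1}x\,y)^k ,
\]
and let $\varphi$ be the endomorphism of $A\ast B$ that is the identity on $A$ and conjugation by $h$ on $B$.

The word $h$ is reduced of length $4k$, begins in $A$ and ends in $B$. So $\varphi(b_i)=h^{-1}b_ih$ is reduced of length $8k+1$ and begins and ends in $B$. Consequently $\varphi(w)$ is cyclically reduced of length $n(8k+2)$.

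Since $x\in\nc{w}$, we have $x=\varphi(x)\in\nc{\varphi(w)}$. Since $h\in\nc{x}$, the elements $w$ and $\varphi(w)$ are equal modulo $\nc{x}$. Therefore
\[
\nc{w}=\nc{x,w}=\nc{x,\varphi(w)}=\nc{\varphi(w)}.\qedhere
\]
\end{proof}

\begin{corollary}\label{corFS}
Suppose that $A\ast B$ has the Magnus property and that $w\in A\ast B$ is not conjugate into $A$. Then $A\cap\nc{w}=\{1\}$.
\end{corollary}

\begin{proof}
If $w$ is conjugate into $B$, use the retraction onto $A$. Otherwise apply Theorem~\ref{thmFS} to a cyclically reduced conjugate of $w$.
\end{proof}

\begin{corollary}\label{cortf}
If $G\ast\langle t\rangle$ has the Magnus property, then $G$ is a torsion-free Levin group.
\end{corollary}

\begin{proof}
Corollary~\ref{corFS} with $A=G$ shows that $G$ is a Levin group. If $g\neq1$ and $g^k=1$ with $k\geqslant1$, then $t^k\in\nc{gt}$. This contradicts Corollary~\ref{corFS} with $A=\langle t\rangle$.
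\end{proof}

\subsection{Free products with many factors}

\begin{lemma}\label{lemmany}
Suppose that $G\ast\Z$ has the Magnus property. Let $P$ be the free product of groups $A_j$ $(j\in\mathcal J)$, each of which embeds into $G$.
\begin{itemize}
\item[$(a)$] If $\nc{r}_P=\nc{s}_P$ and $r$ is not conjugate into a factor, then $s$ is conjugate in $P$ to $r^{\pm1}$.
\item[$(b)$] If all $A_j$ have the Magnus property, then so does $P$.
\item[$(c)$] $\Sp(P)\subseteq\Sp(G\ast\Z)\cup\bigcup_{j}\Sp(A_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
Any two elements of $P$ lie in the product of finitely many factors, which is a retract. By Remark~\ref{remretract} we may assume $\mathcal J=\{1,\dots,k\}$. Let $t$ generate $\Z$. Then $G\ast\Z=P'\rtimes\langle t\rangle$, where $P'$ is the free product of the groups $G_i:=G^{t^i}$ $(i\in\Z)$. We embed $P$ into $P'$ by embedding $A_j$ into $G_{2^j}$.

\medskip\noindent\emph{Claim.} If $r,s\in P$ are conjugate in $G\ast\Z$ and $r$ is not conjugate into a factor of $P$, then $r$ and $s$ are conjugate in $P$.

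\medskip
We may take $r$ and $s$ cyclically reduced in $P$, and hence in $P'$. For some $n$, the element $s$ is conjugate in $P'$ to $r^{t^n}$, and is thus a cyclic permutation of it. The word $r$ has letters in two different factors $A_i$ and $A_j$. Hence $2^i+n=2^{i'}$ and $2^j+n=2^{j'}$ for some $i'$, $j'$. A non-zero difference of two powers of $2$ determines both powers. So $i=i'$ and $n=0$, and the claim follows.

Under the assumptions of $(a)$, the normal closures of $r$ and $s$ in $G\ast\Z$ agree as well, so $(a)$ follows from the claim.

For $(b)$ it remains to consider non-trivial elements $r\in A_i$ and $s\in A_j$ with the same normal closure. The retraction onto $A_i$ shows that $i=j$ and that their normal closures in $A_i$ agree. Now the Magnus property of $A_i$ applies.

For $(c)$, let $r\in P$ be non-real with $r^n\in[r,P]$. If $r$ is conjugate into $A_j$, then $n\in\Sp(A_j)$ by Remark~\ref{remretract}. Otherwise $r$ is non-real in $G\ast\Z$ by the claim, and $n\in\Sp(G\ast\Z)$.
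\end{proof}

\subsection{Acylindrically hyperbolic groups and torsion}

We need two results on acylindrically hyperbolic groups.

\begin{theorem}[\cite{AF}]\label{AF}
Let $G$ be acylindrically hyperbolic without non-trivial finite normal subgroups. Then $G$ and $G\ast\Z$ satisfy the same $\forall\exists$-sentences in the language of groups.
\end{theorem}

\begin{theorem}[\cite{HO}]\label{HO}
A countable acylindrically hyperbolic group without non-trivial finite normal subgroups is mixed-identity-free.
\end{theorem}

The idea of transferring the Magnus property by first-order sentences goes back to \cite{Bogopolski}.

\begin{lemma}\label{lemAH}
Let $G$ be as in Theorem~\ref{AF}. Then $\Sp(G)=\Sp(G\ast\Z)$, and $G$ has the Magnus property if and only if $G\ast\Z$ has it.
\end{lemma}

\begin{proof}
A group has the Magnus property if and only if it satisfies the sentences
\[
\forall r,s,\bar g,\bar h\ \exists c\colon\
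\Big(s=\prod_{i=1}^k(r^{\varepsilon_i})^{g_i}\ \land\ r=\prod_{j=1}^l(s^{\delta_j})^{h_j}\Big)
\Rightarrow\big(s=r^c\ \lor\ s^{-1}=r^c\big)
\]
for all $k,l\geqslant0$ and all signs $\varepsilon_i$, $\delta_j$. Similarly, $n\notin\Sp(X)$ if and only if $X$ satisfies
\[
\forall r,\bar g\ \exists c\colon\ r^n=\prod_{i=1}^k[r,g_i]^{\varepsilon_i}\ \Rightarrow\ r^c=r^{-1}
\]
for all $k\geqslant 0$ and all signs $\varepsilon_i$. Now apply Theorem~\ref{AF}.
\end{proof}

We turn to torsion. The relation used below for odd primes comes from G.~Higman's article \cite{Higman}.

\begin{proof}[Proof of Theorem~\ref{thmtorsion}]
Suppose that the image of $x\in G$ in $G/Z$ has prime order $p$. Define
\[
w(t):=\begin{cases} x^{(x^t)}\,x^{-2} & \text{if } p \text{ is odd},\\[2pt] x^{-1}\,[x^t,x^{t^2}] & \text{if } p=2.\end{cases}
\]
We claim that $\nc{w(g)}_G=\nc{x}_G$ for every $g\in G$. Clearly $w(g)\in\nc{x}_G$. For the other inclusion we compute in $G/\nc{w(g)}$, where $z:=x^p$ is central. Put $x_1:=x^g$ and $x_2:=x^{g^2}$.

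\smallskip\noindent\underline{Case 1.} Let $p$ be odd.\\
From $x^{x_1}=x^2$ we get $z=z^{x_1}=z^2$, so $x^p=x_1^p=1$. Conjugating $p$ times by $x_1$ gives $x=x^{2^p}$. Since $2^p\equiv2 \pmod p$, it follows that $x=x^2$ and $x=1$.

\smallskip\noindent\underline{Case 2.} Let $p=2$.\\
Here $x=[x_1,x_2]$. Since $x_1^2=z$ is central,
\[
1=[x_1^2,x_2]=[x_1,x_2]^{x_1}[x_1,x_2],
\]
so $x^{x_1}=x^{-1}$. This gives $z=z^{-1}$ and $[x,x_1]=z^{-1}$. Conjugating the last equation by $g$ yields $x=z^{-1}$. Hence $z=x^2=z^{-2}=1$ and $x=1$.

\smallskip
This proves the claim. By the Magnus property, every $w(g)$ is conjugate to $x^{\pm1}$, so $w(g)^p\in Z$ for all $g\in G$. On the other hand, the image of $w(t)$ in $(G/Z)\ast\langle t\rangle$ is the cyclically reduced word
\[
t^{-1}x^{-1}t\,x\,t^{-1}x\,t\,x^{-2}\qquad\text{or}\qquad x^{-1}t^{-1}x^{-1}t^{-1}x^{-1}t\,x\,t^{-1}x\,t^2,
\]
respectively. Its $p$-th power is non-trivial, so $G/Z$ is not mixed-identity-free.
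\end{proof}

\section{Proof of the main theorem}\label{secmain}

Throughout this section let
\[
\Gamma:=G(u)=\langle\, G,a,b\mid b^a=bu^{-1}\rangle .
\]
As in \cite{Hempel,Howie04,BS,Feldkamp}, we work in the kernel of a homomorphism onto $\Z$. We use the HNN form of Magnus' method (see \cite[Chapter IV.5]{LS}).

\subsection{Reduction to exponent sum zero}

The exponent sums $r_a$ and $r_b$ of an element $r\in\Gamma$ with respect to $a$ and $b$ are well defined.

\begin{lemma}\label{lemzero}
For every $r\in\Gamma$ there is an automorphism $\theta$ of $F(a,b)$ fixing $[a,b]$ such that its extension to $\Gamma$ by the identity on $G$ satisfies $\theta(r)_a=0$.
\end{lemma}

\begin{proof}
The automorphisms $(a,b)\mapsto(a,ab)$ and $(a,b)\mapsto(ba,b)$ fix $[a,b]$. They change $(r_a,r_b)$ into $(r_a+r_b,r_b)$ and $(r_a,r_a+r_b)$, respectively. Apply the Euclidean algorithm.
\end{proof}

\subsection{HNN decompositions and width}

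\begin{notation}
Let $G_0,G_1,\dots$ be copies of $G$, and write $g_i\in G_i$ for the copy of $g\in G$. For $m\geqslant-1$ put
\[
L_m:=\langle b\rangle\ast G_0\ast\dots\ast G_m ,
\]
so that $L_{-1}=\langle b\rangle$. For $m\geqslant0$ let $b':=bu_0^{-1}$ and
\[
L'_{m-1}:=\langle b'\rangle\ast G_1\ast\dots\ast G_m\ \leqslant\ L_m .
\]
\end{notation}

For $m\geqslant0$ we have two free decompositions
\begin{equation}\label{eqsplit}
L_m\ =\ L_{m-1}\ast G_m\ =\ L'_{m-1}\ast G_0 .
\end{equation}
Consider the HNN extension
\begin{equation}\label{eqHNN}
\langle\, L_m,a\mid b^a=b',\ \ g_i^{\,a}=g_{i+1}\ \ (g\in G,\ 0\leqslant i<m)\,\rangle
\end{equation}
with associated subgroups $L_{m-1}$ and $L'_{m-1}$. Eliminating $G_1,\dots,G_m$ shows that this group is $\Gamma$. We may thus regard the $L_m$ as nested subgroups of $\Gamma$, with $G_i=G^{a^i}$ and $L'_{m-1}=L_{m-1}^{\,a}$.

An element $r$ with $r_a=0$ is a product of elements $g^{a^i}$ and $(b^{\pm1})^{a^i}$. After conjugation by a power of $a$, only indices $i\geqslant0$ occur. Since $b^{a^i}=bu_0^{-1}\cdots u_{i-1}^{-1}$, the element then lies in some $L_m$.

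\begin{definition}
Let $r\in\Gamma\setminus\{1\}$ with $r_a=0$. The \emph{width} of $r$ is the least $m\geqslant-1$ such that $r$ is conjugate in $\Gamma$ to an element of $L_m$.
\end{definition}

\begin{remark}\label{remHNN}
Let $H$ be an HNN extension of $L$, and let $R$ be a normal subgroup of $L$ that meets both associated subgroups trivially. Then $H/\nc{R}_H$ is an HNN extension of $L/R$. In particular $\nc{R}_H\cap L=R$.
\end{remark}

\begin{lemma}\label{lemcentral}
Let $r\in L_m$ have width $m\geqslant0$, and suppose that $L_m$ has the Magnus property. Then
\begin{itemize}
\item[$(a)$] $\nc{r}_{L_m}$ meets $L_{m-1}$ and $L'_{m-1}$ trivially;
\item[$(b)$] $\nc{r}_\Gamma\cap L_m=\nc{r}_{L_m}$;
\item[$(c)$] $[r,\Gamma]\cap L_m=[r,L_m]$.
\end{itemize}
\end{lemma}

\begin{proof}
By the definition of width, $r$ is conjugate neither into $L_{m-1}$ nor into $L'_{m-1}$. So $(a)$ follows by applying Corollary~\ref{corFS} to the two decompositions \eqref{eqsplit}. Remark~\ref{remHNN} then gives $(b)$.

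For $(c)$, let $\widehat L:=L_m/[r,L_m]$, and let $Z$ be the central subgroup generated by the image of $r$. Then $\widehat L/Z=L_m/\nc{r}$. By $(a)$, the groups $L_{m-1}\times Z$ and $L'_{m-1}\times Z$ embed canonically into $\widehat L$. Form the HNN extension $\widehat\Gamma$ of $\widehat L$ whose stable letter $a$ acts on $L_{m-1}$ as in \eqref{eqHNN} and centralizes $Z$. The quotient map $L_m\to\widehat L$ extends to a homomorphism $\Gamma\to\widehat\Gamma$. It sends $r$ to a central element and therefore kills $[r,\Gamma]$. As $\widehat L$ embeds into $\widehat\Gamma$, we get $[r,\Gamma]\cap L_m\subseteq[r,L_m]$. The other inclusion is clear.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proposition}\label{propup}
If all $L_m$ have the Magnus property, then so does $\Gamma$, and $\Sp(\Gamma)\subseteq\bigcup_{m\geqslant-1}\Sp(L_m)$.
\end{proposition}

\begin{proof}
Let $r,s\in\Gamma\setminus\{1\}$ have the same normal closure. By Lemma~\ref{lemzero} we may assume $r_a=0$, and then also $s_a=0$. Let $m$ and $m'$ be the widths of $r$ and $s$, say with $m'\leqslant m$. After conjugating each element, $r\in L_m$ and $s\in L_{m'}$.

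\smallskip\noindent\underline{Case 1.} Let $m=-1$.\\
Then $r=b^k$ and $s=b^l$. The exponent sum of $b$ shows that $k$ and $l$ divide each other, so $s=r^{\pm1}$.

\smallskip\noindent\underline{Case 2.} Let $m\geqslant0$.\\
By Lemma~\ref{lemcentral}\,$(a)$ and $(b)$, we have $\nc{r}_\Gamma\cap L_{m-1}=\{1\}$. Hence $m'=m$. Applying Lemma~\ref{lemcentral}\,$(b)$ to both elements gives $\nc{r}_{L_m}=\nc{s}_{L_m}$. By the Magnus property of $L_m$, the element $s$ is conjugate to $r^{\pm1}$.

\smallskip
Now let $r\in\Gamma$ be non-real with $r^n\in[r,\Gamma]$. As before we may assume that $r\in L_m$, where $m$ is the width of $r$. Then $r^n\in[r,L_m]$. For $m\geqslant0$ this is Lemma~\ref{lemcentral}\,$(c)$, and for $m=-1$ the exponent sum of $b$ forces $n=0$. Since $r$ is non-real in $L_m$, we obtain $n\in\Sp(L_m)$.
\end{proof}

\begin{proposition}\label{propdown}
If $\Gamma$ has the Magnus property, then so does $L_0\cong G\ast\Z$. Moreover $\Sp(L_0)\subseteq\Sp(\Gamma)$.
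\end{proposition}

\begin{proof}
We use \eqref{eqHNN} with $m=0$, where the associated subgroups are $\langle b\rangle$ and $\langle b'\rangle$. Call an element of $L_0$ \emph{exceptional} if it is conjugate in $L_0$ into one of them. A non-exceptional element fixes exactly one vertex of the Bass--Serre tree. Hence two elements of $L_0$ that are conjugate in $\Gamma$ are conjugate in $L_0$, unless both are exceptional.

Let $r,s\in L_0\setminus\{1\}$ have the same normal closure in $L_0$. Then $s$ is conjugate to $r^{\pm1}$ in $\Gamma$, and we need only treat the case that $r$ and $s$ lie in $\langle b\rangle\cup\langle b'\rangle$. The retraction $L_0\to G_0$ kills all powers of $b$. It kills no non-trivial power of $b'$, because $u$ has infinite order. So $r$ and $s$ lie in the same one of the two cyclic groups, and the exponent sum of $b$ gives $s=r^{\pm1}$.

A non-trivial exceptional element has non-zero exponent sum in $b$, so it is non-real in $\Gamma$. Together with the first paragraph, this shows that all non-real elements of $L_0$ are non-real in $\Gamma$. Hence $\Sp(L_0)\subseteq\Sp(\Gamma)$.
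\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main}]
In each step, Lemma~\ref{lemdirect} takes care of the factor $C$.

The implication $(i)\Rightarrow(ii)$ follows from Proposition~\ref{propdown}.

Assume $(ii)$. The retracts $G$ and $\Z$ of $G\ast\Z$ have the Magnus property, and $\Sp(G)\cup\Sp(\Z)\subseteq\Sp(G\ast\Z)$. Both groups embed into $G$, since $u$ has infinite order. By Lemma~\ref{lemmany}, every $P$ as in $(iii)$ has the Magnus property and satisfies $\Sp(P)\subseteq\Sp(G\ast\Z)$. This gives $(iii)$.

Each $L_m$ is a free product of copies of $G$ and $\Z$, so $(iii)\Rightarrow(i)$ follows from Proposition~\ref{propup}.

By Corollary~\ref{cortf}, statement $(ii)$ implies that $G$ is a torsion-free Levin group. Finally, under the additional assumption on $G$, Lemma~\ref{lemAH} gives $(ii)\Leftrightarrow(iv)$.
\end{proof}

\section{Two applications}\label{secapp}

Our first application concerns Problem~\ref{prob}. By \cite{HNN}, every torsion-free group embeds into an infinite torsion-free group $D$ in which all non-trivial elements are conjugate. Such a group $D$ has the Magnus property.

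\begin{theorem}\label{thmequiv}
The following statements are equivalent.
\begin{itemize}
\item[$(a)$] Problem~\ref{prob} has a positive answer.
\item[$(b)$] If $G$ is torsion-free and has the Magnus property, then $G(u)$ has the Magnus property for every $u\neq1$.
\item[$(c)$] Every torsion-free group embeds into a torsion-free acylindrically hyperbolic group with the Magnus property.
\item[$(d)$] The conclusion of Theorem~\ref{Edj} holds for all torsion-free groups $A$ and $B$.
\end{itemize}
Each of them implies Levin's conjecture. More precisely, Levin's conjecture is equivalent to the following special case of $(a)$.
\begin{itemize}
\item[$(a')$] Let $A$, $B$ be torsion-free groups with the Magnus property. If $r\in A$ and $s\in A\ast B$ have the same normal closure in $A\ast B$, then $s$ is conjugate to $r^{\pm1}$.
\end{itemize}
\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$. By $(a)$, the group $G\ast\Z$ has the Magnus property. Apply Main Theorem~\ref{main} with $C=\{1\}$.

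$(b)\Rightarrow(c)$. Embed the given group into a group $D$ as above. By $(b)$ and Main Theorem~\ref{main}, the group $D\ast\Z$ has the Magnus property. It is torsion-free and acylindrically hyperbolic.

$(c)\Rightarrow(d)$. Embed $A\times B$ into a group $G$ as in $(c)$. By Lemma~\ref{lemAH}, the group $G\ast\Z$ has the Magnus property. Apply Lemma~\ref{lemmany}\,$(a)$ to $P=A\ast B$.

$(d)\Rightarrow$ Levin's conjecture. Let $G$ be torsion-free and let $w\in G\ast\langle t\rangle$ not be conjugate into $G$. If $w$ is conjugate into $\langle t\rangle$, then $G\cap\nc{w}=\{1\}$ by the retraction onto $G$. Otherwise this follows from $(d)$ and Theorem~\ref{thmFS}.

Levin's conjecture $\Rightarrow(a')$. We may assume that $r\neq1$ and that $s$ is cyclically reduced. Map $A\ast B$ to $(A\times B)\ast\langle t\rangle$ by the inclusion on $A$ and by conjugation with $t$ on $B$. The normal closure of the image of $s$ contains $r$. By Levin's conjecture, this image is conjugate into $A\times B$, so $s$ has length $1$. The retraction onto $A$ shows that $s\in A$ and $\nc{r}_A=\nc{s}_A$. Now use the Magnus property of $A$.

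$(d)\Rightarrow(a)$. By the last two steps, $(d)$ implies $(a')$. Together, $(d)$ and $(a')$ cover all pairs of elements, up to conjugation and exchanging the factors.

$(a')\Rightarrow$ Levin's conjecture. Suppose that $G$ is torsion-free, that $w\in G\ast\langle t\rangle$ is cyclically reduced and not in $G$, and that $1\neq x\in G\cap\nc{w}$. Then $w\notin\langle t\rangle$, so $w$ has length at least $2$. Embed $G\times\langle t\rangle$ into a group $D$ as above. Map $G\ast\langle t\rangle$ to $D\ast\langle y\rangle$ by the inclusion on $G$ and by $t\mapsto t^y$. The image $w'$ of $w$ is not conjugate into $D$. We have $x\in\nc{w'}$ and $w'\in\nc{D}=\nc{x}$. This contradicts $(a')$.
\end{proof}

Our second application concerns Seifert manifolds. For the presentations of their fundamental groups we refer to \cite{Orlik}.

\begin{theorem}\label{thmSeifert}
Let $M$ be a closed orientable Seifert manifold whose base orbifold is orientable and hyperbolic. Then $\pi_1(M)$ has the Magnus property if and only if $M$ has no exceptional fibres.
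\end{theorem}

We need one more lemma.

\begin{lemma}\label{lemfree}
Let $F$ be free, let $\langle z\rangle$ be infinite cyclic, and let $1\neq r\in F$ and $k\in\Z$. Then the normal closure of $rz^k$ in $F\times\langle z\rangle$ meets $\langle z\rangle$ trivially.
\end{lemma}

\begin{proof}
By \eqref{eqclosure}, its elements have the form $r^nxz^{kn}$ with $x\in[r,F]$. Choose $i$ with $r\in\gamma_i(F)\setminus\gamma_{i+1}(F)$ in the lower central series. Then $x\in\gamma_{i+1}(F)$, and $\gamma_i(F)/\gamma_{i+1}(F)$ is torsion-free. So $r^nx=1$ implies $n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSeifert}]
Let $E:=\pi_1(M)$. A regular fibre generates an infinite central subgroup $\langle z\rangle$, and $E/\langle z\rangle$ is a cocompact Fuchsian group. This quotient is mixed-identity-free by Theorem~\ref{HO}. If $M$ has an exceptional fibre, the quotient has torsion, and $E$ does not have the Magnus property by Theorem~\ref{thmtorsion}.

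Suppose that there are no exceptional fibres. Then, for some $g\geqslant2$ and $e\in\Z$,
\[
E=\langle\, G,a,b,z\mid z\text{ central},\ [a,b]=uz^e\,\rangle,
\]
where $G$ is free on $a_2,b_2,\dots,a_g,b_g$ and $u=([a_2,b_2]\cdots[a_g,b_g])^{-1}$. Thus $E/\langle z\rangle=G(u)=\Gamma$, and we use the notation of Section~\ref{secmain}. All $L_m$ are free, so they have the Magnus property, and so does $\Gamma$.

\medskip\noindent\emph{Claim.} If $\rho\in E$ has non-trivial image $r$ in $\Gamma$, then $\nc{\rho}_E\cap\langle z\rangle=\{1\}$.

\medskip
The automorphisms of Lemma~\ref{lemzero} extend to $E$. We may therefore assume that $r\in L_m$, where $m$ is the width of $r$.

\smallskip\noindent\underline{Case 1.} Let $m\geqslant0$.\\
The group $E$ acts on the Bass--Serre tree of \eqref{eqHNN}. So it is an HNN extension of the preimage $\widetilde L\cong L_m\times\langle z\rangle$ of $L_m$, and the associated subgroups are the preimages of $L_{m-1}$ and $L'_{m-1}$. Put $R:=\nc{\rho}_{\widetilde L}$. By Lemma~\ref{lemfree} we have $R\cap\langle z\rangle=\{1\}$. Together with Lemma~\ref{lemcentral}\,$(a)$, this shows that $R$ meets both associated subgroups trivially. The claim follows from Remark~\ref{remHNN}.

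\smallskip\noindent\underline{Case 2.} Let $m=-1$.\\
Then $\rho=b^jz^k$ with $j\neq0$. By Lemma~\ref{lemfree}, the element $\zeta$ has infinite order in
\[
T:=(G\times\langle\zeta\rangle)/\nc{u\zeta^{je}} .
\]
The canonical map on $G$ and the assignments $a\mapsto1$, $b\mapsto\zeta^{-k}$, $z\mapsto\zeta^j$ define a homomorphism $E\to T$. It kills $\rho$ and is injective on $\langle z\rangle$. This proves the claim.

\medskip
Now let $\rho,\sigma\in E$ have the same normal closure. By the Magnus property of $\Gamma$, we may conjugate and invert $\sigma$ so that $\sigma=\rho z^l$ for some $l$. If $\rho\notin\langle z\rangle$, then $z^l\in\nc{\rho}_E$ and the claim give $l=0$. If $\rho\in\langle z\rangle$, then $\rho$ and $\sigma$ generate the same subgroup of $\langle z\rangle$, so $\sigma=\rho^{\pm1}$.
\end{proof}

\end{document}
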